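# A direct proof that the two-matrix partition function is an isomonodromic tau-function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola and Marchal identified the partition function of the two-matrix model with a generalized Jimbo–Miwa–Ueno tau-function. We give a short proof of their theorem, for arbitrary polynomial potentials and every matrix size. The solution of the Riemann–Hilbert problem displays the inverse of the moment matrix, and Jacobi's formula for the derivative of a determinant then gives the tau-differential. The proof needs no Schlesinger transformations, no induction on the size, and no separate argument for closedness.

## 1 Introduction

For polynomial potentials $V_1,V_2$, the partition function of the two-matrix model is

$$\iint e^{-\operatorname{Tr}(V_1(M_1)+V_2(M_2)-M_1M_2)}\,\mathrm dM_1\,\mathrm dM_2 ,$$

where $M_1,M_2$ are Hermitian of size $N$. Its one-matrix analogue is an isomonodromic tau-function [5] in the sense of Jimbo, Miwa and Ueno [13]. With two matrices the associated differential system is degenerate at infinity. Bertola and Marchal [7] extended the definition of the tau-function to this case and proved that the identification persists.

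Their article is Article [II] of Marchal's thesis [16], and its main theorem is the result we reprove (Theorem 3.3). The other results of the thesis, on double scaling limits, $\beta$-ensembles and topological strings, are independent of it and are not treated here.

The proof in [7] imports polynomial deformation equations from earlier work and shows that the tau-differential is closed. It then writes out the Schlesinger transformation from $N$ to $N+1$, computes $\tau_{N+1}/\tau_N$, matches it with $\mathcal Z_{N+1}/\mathcal Z_N$, and descends to $N=0$. The same scheme is used for other moment determinants in [2], and in the recent account of the two-matrix case in [10, Appendix B].

We work at a single value of $N$. Integration by parts turns the partition function into a striped Hankel determinant and gives the variation of its entries (Section 2). We then invert the Hankel matrix and differentiate its determinant (Section 3).

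Several ingredients have earlier versions.

- The Riemann–Hilbert problem and the integration by parts behind it are due to Kuijlaars and McLaughlin [14]. The bare solution comes from [1, 6, 7].
- The kernel in Proposition 3.2 is the Christoffel–Darboux kernel of Daems and Kuijlaars [9]. Related inversion formulas for mosaic Hankel matrices are in [15].
- Differentiating an ordinary Hankel determinant through the Christoffel–Darboux kernel is a standard device; see for instance [8, Section 2].
- General determinant formulas for quotients of tau-functions appear in [12, 3, 4, 11]. The closest is that of Bertola and Cafasso [4], which also avoids induction. Formula (3.3) is essentially its special case for a unipotent starting solution.

Our contribution is the short route: an elementary proof of (3.3), together with Lemma 2.2, which makes it apply to the non-diagonal bare solution of the two-matrix model. No result from these references is used in the proofs.

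## 2 The Riemann–Hilbert problem of the two-matrix model

Let

$$V_1(z)=\sum_{k=1}^{d_1+1}\frac{u_k}{k}z^k,\qquad V_2(y)=\sum_{k=1}^{d+1}\frac{v_k}{k}y^k,\qquad v:=v_{d+1}\neq0,\quad d\ge 1 .$$

Fix constants $\varkappa_{jk}\in\mathbb C$, and disjoint contours $\gamma_j$ and $\hat\gamma_k$ that run from infinity to infinity in sectors where $e^{-V_1}$ and $e^{-V_2}$, respectively, decay. Put

$$\langle f,g\rangle=\sum_{j,k}\varkappa_{jk}\int_{\gamma_j}\int_{\hat\gamma_k}f(z)\,g(y)\,e^{-V_1(z)-V_2(y)+zy}\,\mathrm dy\,\mathrm dz .$$

We assume that these integrals converge absolutely for polynomial $f,g$, locally uniformly in the coefficients of the potentials. This is automatic when both degrees are at least two and one is larger.

The partition function is

$$\mathcal Z_N=\det\big[\langle z^i,y^j\rangle\big]_{0\le i,j<N},\qquad \mathcal Z_0=1 .$$

For real contours it equals the matrix integral above, up to a constant depending on $N$.

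The $u_k$ and $v_k$ are the *times*. The symbol $\delta$ denotes the derivative along $V_i+\varepsilon\,\delta V_i$ at $\varepsilon=0$, where the $\delta V_i$ are polynomials with $\deg\delta V_i\le\deg V_i$. The contours and $\varkappa$ stay fixed. For a formal Laurent series in $1/x$, the symbol $\operatorname{res}$ denotes the coefficient of $x^{-1}$.

### 2.1 Biorthogonal polynomials and the moment matrix

Write $N=md+r$ with $0\le r<d$. Set $n_a=m+1$ for $1\le a\le r$ and $n_a=m$ for $r<a\le d$, and let

$$S=\operatorname{diag}(N,-n_1,\dots,-n_d).$$

Matrices of size $d+1$ are indexed by $0,\dots,d$, while $a,b$ always run over $1,\dots,d$.

The Riemann–Hilbert problem of [14] asks for a matrix $\Gamma_N(x)$, analytic off the $\gamma_j$, such that

$$\Gamma_{N,+}=\Gamma_{N,-}\begin{pmatrix}1&w_j\\0&\mathbf 1\end{pmatrix}\ \text{ on }\gamma_j,\qquad \Gamma_N(x)=\big(\mathbf 1+O(x^{-1})\big)x^S\ \text{ at infinity}. \tag{2.1}$$

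Here $w_j$ is the row vector with entries

$$w_{j,a}(x)=e^{-V_1(x)}\sum_k\varkappa_{jk}\int_{\hat\gamma_k}y^{a-1}e^{-V_2(y)+xy}\,\mathrm dy .$$

The $(0,0)$ entry of $\Gamma_N$ is the monic biorthogonal polynomial of degree $N$. For $N=0$ the solution is

$$\Gamma_0=\begin{pmatrix}1&c\\0&\mathbf 1\end{pmatrix},\qquad c_a(x)=\frac1{2\pi i}\Big\langle\frac1{z-x},\,y^{a-1}\Big\rangle\sim-\frac1{2\pi i}\sum_{k\ge0}\frac{\langle z^k,y^{a-1}\rangle}{x^{k+1}} .$$

If $\Gamma_N$ exists, then $\Gamma_N\Gamma_0^{-1}$ has no jumps and grows polynomially, so it is a polynomial matrix $P$. Since $\operatorname{tr}S=0$, we have $\det P=1$, and $P^{-1}$ is polynomial too. Writing $Y_N$ for the asymptotic series of $\Gamma_N$, and keeping the letter $c$ for the series of $c$, we have

$$Y_N=P\,Y_0=\big(\mathbf 1+O(x^{-1})\big)x^S . \tag{2.2}$$

Introduce the operator $D=V_2'(y)-\partial_y$. Integration by parts in $y$ gives

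$$\langle zf,g\rangle=\langle f,Dg\rangle . \tag{2.3}$$

Moreover,

$$D^l y^{b-1}=v^l\,y^{ld+b-1}+\text{lower powers of }y . \tag{2.4}$$

Hence the polynomials $D^ly^{b-1}$, with $l\ge0$ and $1\le b\le d$, form a basis of $\mathbb C[y]$. Those with $l<n_b$ have exactly the degrees $0,\dots,N-1$.

Define the $N\times N$ moment matrix

$$M_{i,(b,l)}=\operatorname{res}\,x^{i+l}c_b(x),\qquad 0\le i<N,\quad 0\le l<n_b,$$

with columns ordered by $ld+b-1$.

**Lemma 2.1.** *We have $\det M=(-2\pi i)^{-N}\,v^{e_N}\mathcal Z_N$, where*

$$e_N=\sum_{j=0}^{N-1}\Big\lfloor\frac jd\Big\rfloor=d\,\frac{m(m-1)}2+mr .$$

**Proof.** By (2.3), $M_{i,(b,l)}=-\frac1{2\pi i}\langle z^i,D^ly^{b-1}\rangle$. By (2.4), the passage from the monomials $y^j$ to the polynomials $D^ly^{b-1}$ is triangular, with diagonal entries $v^{\lfloor j/d\rfloor}$. **Q.E.D.**

### 2.2 The bare solution and its deformations

Let $\rho_0,\dots,\rho_d$ be the rays from the origin on which $vs^{d+1}<0$. The anti-wedge contours are $\check\gamma_k=\rho_k-\rho_0$ for $1\le k\le d$. Put

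$$T(y,s)=\frac{V_2'(y)-V_2'(s)}{y-s},\qquad E(s)=e^{V_2(s)-xs},$$

and define the $d\times d$ matrix $F(x)$ by

$$f_k(y):=\int_{\check\gamma_k}T(y,s)E(s)\,\mathrm ds=\sum_aF_{ak}(x)\,y^{a-1}.$$

Since $T=\sum_{a+b\le d+1}v_{a+b}\,y^{a-1}s^{b-1}$, this is the matrix called $V_0W_0$ in [7]. It is invertible; the Appendix gives a short proof. The *bare solution* is

$$\Xi(x)=\begin{pmatrix}e^{-V_1(x)}&0\\0&F(x)\end{pmatrix},$$

and the isomonodromic family of [7] is $\Psi_N=\Gamma_N\Xi$.

Expanding in the basis (2.4) defines a polynomial $d\times d$ matrix $B(x)$ through

$$\delta V_2(y)\,y^{a-1}=\sum_bB_{ba}(D)\,y^{b-1}. \tag{2.5}$$

This one matrix governs the variation of both $c$ and $F$.

**Lemma 2.2.** *(i) The row vector $\delta c+\delta V_1\,c+cB$ is polynomial in $x$.*

*(ii) $\delta F=BF$.*

**Proof.** (i) For fixed $f$, differentiate under the integral and apply (2.5) and (2.3):

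$$\delta\langle f,y^{a-1}\rangle=-\langle\delta V_1\,f,\,y^{a-1}\rangle-\sum_b\langle B_{ba}f,\,y^{b-1}\rangle .$$

Take $f=1/(z-x)$, either as a function or as a series in $1/x$. Then $2\pi i$ times the $a$-th entry of the vector in (i) equals

$$\Big\langle\frac{\delta V_1(x)-\delta V_1(z)}{z-x},\,y^{a-1}\Big\rangle+\sum_b\Big\langle\frac{B_{ba}(x)-B_{ba}(z)}{z-x},\,y^{b-1}\Big\rangle ,$$

which is a polynomial in $x$.

(ii) Fix $x$ and put $Q(y,s)=\big(\delta V_2(y)-\delta V_2(s)\big)/(y-s)$. Then $(\partial_y+\partial_s)Q=\delta T$. All integrals below are over $\check\gamma_k$. Using $\int\partial_s(QE)\,\mathrm ds=0$ to eliminate $x$, we get

$$\begin{aligned}(D-x)\int QE\,\mathrm ds&=\int\Big[\big(V_2'(y)-V_2'(s)\big)Q-(\partial_y+\partial_s)Q\Big]E\,\mathrm ds\\&=\int\Big[\big(\delta V_2(y)-\delta V_2(s)\big)T-\delta T\Big]E\,\mathrm ds\;=\;\delta V_2(y)\,f_k-\delta f_k .\end{aligned}$$

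Thus $\delta f_k\equiv\delta V_2\,f_k$ modulo $(D-x)\mathbb C[y]$. Modulo the same space, (2.5) gives $\delta V_2\,f_k\equiv\sum_b(BF)_{bk}\,y^{b-1}$.

So $\sum_b(\delta F-BF)_{bk}\,y^{b-1}$ lies in $(D-x)\mathbb C[y]$. Its degree is less than $d$, whereas every nonzero element of that space has degree at least $d$. It therefore vanishes. **Q.E.D.**

By (ii), the bare deformation matrix is polynomial and block diagonal:

$$\mathcal H:=\delta\Xi\;\Xi^{-1}=\begin{pmatrix}-\delta V_1&0\\0&B\end{pmatrix}.$$

Combining this with (i), we find that

$$Y_0\mathcal HY_0^{-1}+\delta Y_0=\begin{pmatrix}-\delta V_1&\delta c+\delta V_1\,c+cB\\0&B\end{pmatrix}\quad\text{is polynomial in }x. \tag{2.6}$$

## 3 The $\tau$-function

**Definition 3.1** ([7]). Where (2.1) is solvable, the *tau-differential* is the one-form in the times

$$\omega_N(\delta)=\operatorname{res}\operatorname{tr}\big(Y_N^{-1}Y_N'\;\delta\Xi\,\Xi^{-1}\big). \tag{3.1}$$

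A *tau-function* is a local solution of $\mathrm d\log\tau_N=\omega_N$.

Our $\operatorname{res}$ is minus the residue at infinity of the corresponding differential. This gives (3.1) the sign used in [13], which is also the sign required by the quotient formula of [7].

### 3.1 The inverse of the moment matrix

**Proposition 3.2.** *Suppose that (2.2) holds, and set*

$$K_a(x,\xi)=\frac{\big[P^{-1}(x)P(\xi)\big]_{a0}}{x-\xi}=\sum_{k,i}K_{(a,k),i}\,x^k\xi^i . \tag{3.2}$$

*Then $K$ is an $N\times N$ matrix and $KM=\mathbf 1$. Consequently*

$$\delta\log\det M=-\operatorname{res}\operatorname{tr}\big(P^{-1}P'\,\delta Y_0\big). \tag{3.3}$$

**Proof.** The numerator in (3.2) vanishes at $\xi=x$, so $K_a$ is a polynomial. Column $0$ of $P$ equals column $0$ of $Y_N$, so it has degree at most $N$. Row $a$ of $P^{-1}=Y_0Y_N^{-1}$ equals row $a$ of $Y_N^{-1}$, so it has degree at most $n_a$. Hence only $k<n_a$ and $i<N$ occur in (3.2), and $K$ is $N\times N$.

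Column $b$ of the identity $Y_N=PY_0$ reads $P_{\bullet0}\,c_b=(Y_N)_{\bullet b}-P_{\bullet b}$. Therefore

$$K_a(x,\xi)\,c_b(\xi)=\frac{\big[P^{-1}(x)Y_N(\xi)\big]_{ab}}{x-\xi}-\frac{\big[P^{-1}(x)P(\xi)-\mathbf 1\big]_{ab}}{x-\xi}+\frac{\mathbf 1_{ab}}{\xi-x}.$$

Expand in powers of $1/\xi$. The first term is $O(\xi^{-n_b-1})$ by (2.2), and the second is a polynomial. For $0\le l<n_b$ it follows that

$$\operatorname{res}_\xi\,\xi^lK_a(x,\xi)\,c_b(\xi)=\mathbf 1_{ab}\,x^l .$$

Comparing coefficients of $x^k$ gives $KM=\mathbf 1$.

Jacobi's formula now yields

$$\delta\log\det M=\operatorname{tr}(K\,\delta M)=\sum_{a,k,i}K_{(a,k),i}\operatorname{res}\,x^{i+k}\delta c_a=\operatorname{res}\sum_aK_a(x,x)\,\delta c_a(x).$$

Since $K_a(x,x)=-[P^{-1}P']_{a0}$, this is (3.3). **Q.E.D.**

### 3.2 Identification with the partition function

**Theorem 3.3.** *Let $N\ge0$. Problem (2.1) is solvable if and only if $\mathcal Z_N\ne0$, and on this set*

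$$\omega_N=\mathrm d\log\big(v^{e_N}\mathcal Z_N\big).$$

*In particular $\omega_N$ is closed. Up to a constant factor independent of the potentials,*

$$\boxed{\ \tau_N=v_{d+1}^{\,e_N}\,\mathcal Z_N,\qquad e_N=d\,\frac{m(m-1)}2+m(N-md),\qquad m=\Big\lfloor\frac Nd\Big\rfloor .\ }$$

**Proof.** Suppose that (2.1) is solvable. Then $\mathcal Z_N\neq0$ by Proposition 3.2 and Lemma 2.1. From $Y_N=PY_0$ we get

$$\omega_N(\delta)=\operatorname{res}\operatorname{tr}\big(Y_0^{-1}Y_0'\,\mathcal H\big)+\operatorname{res}\operatorname{tr}\big(P^{-1}P'\,Y_0\mathcal HY_0^{-1}\big).$$

The first trace vanishes, because $Y_0^{-1}Y_0'$ is strictly block upper triangular and $\mathcal H$ is block diagonal. In the second term $P^{-1}P'$ is polynomial, so by (2.6) we may replace $Y_0\mathcal HY_0^{-1}$ with $-\delta Y_0$. Proposition 3.2 and Lemma 2.1 then give

$$\omega_N(\delta)=-\operatorname{res}\operatorname{tr}\big(P^{-1}P'\,\delta Y_0\big)=\delta\log\det M=\delta\log\big(v^{e_N}\mathcal Z_N\big).$$

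Conversely, suppose that $\mathcal Z_N\ne0$, so that $M$ is invertible. For a polynomial $p$, consider the row whose entry $0$ is $p(x)$ and whose entry $b$ is $\frac1{2\pi i}\langle p(z)/(z-x),y^{b-1}\rangle$. This row has the jumps (2.1). The coefficient of $x^{-l-1}$ in its entry $b$ is $\operatorname{res}x^lp\,c_b$.

Since $M$ is invertible, we can prescribe these $N$ coefficients, for $l<n_b$, by choosing the coefficients of $1,\dots,x^{N-1}$ in $p$. We build $\Gamma_N$ row by row.

- For row $0$, take $p$ monic of degree $N$ with all prescribed coefficients zero.
- For row $a$ with $n_a\ge1$, take $\deg p<N$ with all of them zero except the one at $(b,l)=(a,n_a-1)$, which is $1$.
- For row $a$ with $n_a=0$, take row $a$ of the identity matrix.

The resulting matrix solves (2.1). **Q.E.D.**

**Remark 3.4 (the power of $v$).** The final statement printed in [16] places the power of $v$ next to $\tau_N$, and the exponent appears there in more than one form. The relation displayed just before that statement in Article [II] agrees with ours.

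The Gaussian case confirms our version. Take $V_1=uz^2/2$ and $V_2=vy^2/2$ on the real line, with $u,v>0$ and $\alpha=u-1/v>0$. Then $Y_N$ is built from Hermite polynomials, and $Y_N^{-1}Y_N'$ is traceless with $(0,0)$ entry $N/x+N^2/(\alpha x^3)+\cdots$. For $\delta=\partial_v$ we have $B=x^2/(2v^2)+1/(2v)$. Hence

$$\omega_N(\partial_v)=-\frac N{2v}-\frac{N^2}{2\alpha v^2}=\partial_v\log\Big(v^{N(N-1)/2}(uv-1)^{-N^2/2}\Big),$$

while $\mathcal Z_N$ is a constant multiple of $(uv-1)^{-N^2/2}$.

**Remark 3.5 (isomonodromy).** The proof did not use the differential equations satisfied by $\Psi_N$, but they follow from Lemma 2.2. That lemma shows that $\delta\Psi_0\,\Psi_0^{-1}$ is the polynomial matrix (2.6).

For the variation $\delta V_1=V_1'$, $\delta V_2=-y$ we have $\delta\Xi=\Xi'$, and integration by parts in $z$ gives $\delta c=c'$. So $\Psi_0'\Psi_0^{-1}$ is polynomial as well.

Both properties pass to $\Psi_N=P\Psi_0$, because $P^{\pm1}$ are polynomial in $x$ and holomorphic in the times. Thus $\Psi_N$ solves a polynomial system in $x$, and its jumps depend neither on $x$ nor on the times.

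## Outlook

Proposition 3.2 concerns formal series only, and it holds for every variation of $c$. It therefore also gives the derivatives of $\log\mathcal Z_N$ with respect to the constants $\varkappa_{jk}$, which belong to the monodromy data. It applies equally when the contours $\gamma_j$ have finite endpoints. The tau-differential should then acquire contributions from those endpoints, and we have not carried out that comparison.

## Appendix: Invertibility of the bare solution

Fix $x$ and suppose that $F(x)\lambda=0$ for some $\lambda\in\mathbb C^d$. Put $\gamma=\sum_k\lambda_k\check\gamma_k$, so that $\int_\gamma T(y,s)E(s)\,\mathrm ds=0$ for all $y$. Off the rays $\rho_k$, define

$$C(y)=\int_\gamma\frac{E(s)}{s-y}\,\mathrm ds .$$

The chain $\gamma$ has no boundary at the origin, so integration by parts gives

$$C'(y)=\int_\gamma\frac{\big(V_2'(s)-x\big)E(s)}{s-y}\,\mathrm ds=\big(V_2'(y)-x\big)C(y)+\int_\gamma TE\,\mathrm ds=\big(V_2'(y)-x\big)C(y).$$

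In each sector between consecutive rays, $C$ is therefore a constant multiple of $E$. Along the bisector of the sector, $|E|$ tends to infinity while $C$ tends to zero. Hence $C=0$ in every sector. For $1\le k\le d$, the jump of $C$ across $\rho_k$ is $2\pi i\lambda_kE$, so $\lambda=0$. **Q.E.D.**
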